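\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,tikz}

\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\newcommand{\panel}[1]{\begin{tikzpicture}[scale=.8,baseline=-.5ex]#1\end{tikzpicture}}
\newcommand{\V}[4]{\coordinate (#1) at (#2);\fill (#1) circle (1.6pt);
  \node[#3,inner sep=1.5pt] at (#1) {\scriptsize$#4$};}
\newcommand{\Sq}{\V{a}{-1,1}{above left}{a}\V{b}{1,1}{above right}{b}
  \V{c}{1,-1}{below right}{c}\V{d}{-1,-1}{below left}{d}
  \draw (a)--(b)--(c)--(d)--cycle;}
\newcommand{\Inner}{\V{A}{-.5,.5}{below left}{a'}\V{C}{.5,-.5}{below left}{c'}
  \V{D}{-.5,-.5}{above left}{d'}\draw (a)--(A)--(D)--(C)--(c) (d)--(D);}
\newcommand{\Pillow}{\Sq\Inner\V{B}{.5,.5}{below right}{b'}
  \draw (A)--(B)--(C) (b)--(B);}
\newcommand{\Hex}{\foreach \i in {1,...,6}{\coordinate (v\i) at ({240-60*\i}:1);
  \fill (v\i) circle (1.6pt);\node at ({240-60*\i}:1.25) {\scriptsize\i};}
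  \draw (v1)--(v2)--(v3)--(v4)--(v5)--(v6)--cycle;}
\newcommand{\Hshape}{\Hex\V{x}{-.3,0}{left}{x}\V{y}{.3,0}{right}{y}
  \draw (v2)--(x)--(v6) (v3)--(y)--(v5) (x)--(y);}
\newcommand{\Oct}{\foreach \i in {1,...,8}{\coordinate (v\i) at ({67.5+45*\i}:1);
  \fill (v\i) circle (1.6pt);\node at ({67.5+45*\i}:1.25) {\scriptsize\i};}
  \draw (v1)--(v2)--(v3)--(v4)--(v5)--(v6)--(v7)--(v8)--cycle;}
\newcommand{\flips}{$\;\leftrightarrow\;$}

\begin{document}

\title{A Short Proof of Flip Connectivity\\ for Quadrilateral Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bern, Eppstein, and Erickson that two
topological quadrilateral meshes of a simply-connected domain can be flipped
into each other exactly when their numbers of elements have the same parity.
The proof works by moving a vertex of degree two from face to face.

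\medskip
{\bf Keywords:} quadrilateral meshing, cubical flips, flip graph
connectivity, pillowing.
\end{abstract}

\section{Introduction}

In this paper we give an elementary proof that parity is the only invariant
of flips in quad meshes of a simply-connected domain (Theorem~\ref{thm:main}).
A flip exchanges some faces of a cube for the remaining ones. Both the meshes
to be connected and all the meshes in between are required to be face-to-face.

The theorem is due to Bern, Eppstein, and Erickson~\cite{BEE}. They put the two
meshes on the boundary of a ball, fill the ball with hexahedra, and shell the
filling. To find a suitable filling they simplify the dual curve arrangement,
which has to be ``bubble-wrapped'' throughout to keep it 3-connected. The case
of the sphere goes back to Thurston~\cite{Thu} and Funar~\cite{Fun99}.
Funar~\cite{Fun08} later classified the flip classes on all compact surfaces,
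using cobordisms of immersed curves and Morse theory, and Adiprasito and
Liu~\cite{AL} treated all dimensions. These last two papers allow two cells to
meet in a union of several faces, so their flip sequences need not stay
face-to-face. Korablev~\cite{Kor} recently studied flips combined with a
non-local subdivision move.

The closest earlier argument is a second one in~\cite{Fun08}. Funar shows that
the diagonal slides and rotations of Nakamoto~\cite{Nak} are products of flips,
so that for closed orientable surfaces his result follows from a theorem of
Nakamoto and Ota. He notes that this route does not cover surfaces with
boundary, and asks for a direct combinatorial proof.

Our proof for the disk and sphere is of that kind, and assumes only basic facts
about plane graphs. Its main idea is to \emph{split} a face in two by a vertex
of degree two. Up to flips it does not matter where we split, and two splits
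cancel. Since slides and reverse splits reduce every mesh to one standard
form, there can be only two flip classes. A single round of pillowing takes
care of the face-to-face condition.

Two of these ingredients have precedents. The use of pillowing to remove
degeneracies comes from Mitchell and Tautges~\cite{MT} and from the
bubble-wrapping of~\cite{BEE}. The reduction by slides (Lemma~\ref{lem:fan})
is the degree-lowering argument of Wagner~\cite{Wag}, in the setting of
Nakamoto's work on quadrangulations~\cite{Nak,NS}. We prove everything we use.

\section{Definitions}

Our \emph{domain} is a closed disk whose boundary is divided into a fixed cycle
of edges. We assume that the number of these edges is even and at least four,
since otherwise there are no meshes. We also allow the sphere, which we reduce
to the disk in Section~\ref{sec:conn}.

A \emph{quadrangulation} is a simple graph embedded in the domain, containing
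the boundary cycle, in which every face is a disk bounded by a 4-cycle. We
identify quadrangulations that are isotopic with the boundary held fixed. A
plane graph with even faces is bipartite, so we color the vertices
\emph{black} and \emph{white}, with a fixed coloring of the boundary.

Two closed faces or edges \emph{meet properly} if their intersection is empty,
a single vertex, or a single edge. A \emph{mesh} is a quadrangulation in which
every two faces meet properly. These are the topological quad meshes
of~\cite{BEE}. The \emph{parity} of a quadrangulation is that of its number
of faces.

\section{Flipping}

\begin{figure}[t]
\centering
\panel{\Sq}\flips\panel{\Pillow}\qquad
\panel{\Hex\draw (v1)--(v4);}\flips\panel{\Hshape}\\[2ex]
\panel{\Hex\V{z}{0,0}{right}{}\draw (v1)--(z)--(v3) (z)--(v5);}\flips
\panel{\Hex\V{z}{0,0}{right}{}\draw (v2)--(z)--(v4) (z)--(v6);}\qquad
\panel{\Oct\draw (v1)--(v4) (v5)--(v8);}\flips
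\panel{\Oct\draw (v2)--(v7) (v3)--(v6);}
\caption{Pillowing and the H-flip (top); the Y-flip and the strip flip (bottom).}
\label{fig:flips}
\end{figure}

A \emph{flip} replaces a disk made of $k$ faces, isomorphic to part of the
surface of a cube, by the other $6-k$ faces of the cube. It therefore preserves
parity. There are four kinds of flip, each of which may also be reversed
(Figure~\ref{fig:flips}). In~\cite{BEE} they are called $(2,0)$--$(0,2)$,
$(1,0)$--$(0,1)$, $(0,0)$--$(0,0)$, and $(1,1)$--$(1,1)$, respectively.

\begin{itemize}
\item \emph{Pillowing} a face $f=abcd$ of $Q$ inserts an inner face
$f'=a'b'c'd'$ and the edges $aa'$, $bb'$, $cc'$, $dd'$. We call the result
$Q^f$, and the four faces around $f'$ its \emph{side faces}.
\item An \emph{H-flip} replaces the chord $14$ of a hexagon $123456$ by two
adjacent vertices $x$ and $y$, with $x$ joined to $2,6$ and $y$ joined to $3,5$.
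\item A \emph{Y-flip} replaces a vertex inside a hexagon, joined to three
alternate corners, by a vertex joined to the other three corners.
\item A \emph{strip flip} replaces the chords $14$ and $58$ of an octagon
$12345678$ by the chords $27$ and $36$.
\end{itemize}

The \emph{flip graph} has the meshes of the domain as its vertices, with two
meshes adjacent if they differ by a flip. It is easier to flip
quadrangulations, where we need only avoid creating a double edge. We call
quadrangulations \emph{equivalent}, and write $Q\sim Q'$, if they are connected
by flips through quadrangulations. Our first lemma shows that nothing is lost
by this relaxation.

\begin{lemma}\label{lem:pillow}
Let $U$ be a set of faces of a quadrangulation $Q$, every two of which meet
properly. Then pillowing all faces not in $U$ gives a mesh $Q_U$. Consequently,
equivalent meshes lie in the same component of the flip graph.
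\end{lemma}

\begin{proof}
Two faces of $Q_U$ inside the same face of $Q$ are faces of a cube, and meet
properly. Any other two can meet only on the graph of $Q$. Each face of $Q_U$
meets that graph in the empty set, in one edge, or in the 4-cycle bounding a
face in $U$. Two edges meet properly because $Q$ is simple, and two such
4-cycles meet properly by assumption. If both ends of an edge lie on a 4-cycle,
they are consecutive on it, since their colors differ. As $Q$ is simple, the
edge then belongs to the cycle. Thus $Q_U$ is a mesh.

The same holds for every subset of $U$, so pillowing the faces in $U$ one at a
time gives a path in the flip graph from $Q_U$ to $Q_\emptyset$. In particular,
every mesh $Q$ is connected to $Q_\emptyset$. Now suppose that a flip turns a
quadrangulation $Q$ into $Q'$, replacing the faces $U$ by the faces $U'$. Each
of these sets consists of faces of a cube, so $Q_U$ and $Q'_{U'}$ are meshes,
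and they differ by the same flip. Hence $Q_\emptyset$ and $Q'_\emptyset$ are
connected in the flip graph. Applying this to each flip of a sequence proves
the second claim.
\end{proof}

\section{Splitting}

In this section and the next, the domain is a disk. To \emph{split} a face
$f=abcd$ of $Q$ at $a$, we place a new vertex inside $f$ and join it to $a$ and
$c$. The result is a quadrangulation $Q[f,a]$ of the opposite parity, which we
call a \emph{split} of $Q$. We give it the common color of $a$ and $c$, so each
face has one black split and one white split.

The next lemma contains all of our calculations with flips.

\begin{figure}[t]
\centering
\begin{tabular}{rl}
(a)&
\panel{\Sq\V{t}{.6,.6}{above right}{t}\draw (a)--(t)--(c);}\flips
\panel{\Sq\Inner\V{t}{.6,.6}{above right}{t}\V{T}{.1,.1}{below left}{t'}
  \draw (a)--(t)--(c) (A)--(T)--(C) (t)--(T);}\flips
\panel{\Pillow\V{T}{.1,.1}{below left}{t'}\draw (A)--(T)--(C);}\\[7ex]
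(b)&
\panel{\Oct\V{t}{-.6,0}{below}{t}
  \draw (v1)--(v4) (v5)--(v8) (v1)--(t)--(v3);}\flips
\panel{\Oct\V{t}{-.15,.15}{below right}{t}
  \draw (v3)--(v6) (v1)--(t)--(v3) (t)--(v7);}\flips
\panel{\Oct\V{s}{.15,.15}{right}{}
  \draw (v3)--(v6) (v8)--(s)--(v6) (s)--(v2);}\flips
\panel{\Oct\V{s}{.6,0}{right}{}
  \draw (v1)--(v4) (v5)--(v8) (v8)--(s)--(v6);}\\[7ex]
(c)&
\panel{\Hex\draw (v1)--(v4);}\flips\panel{\Hshape}\flips
\panel{\Hex\V{z}{-.3,0}{above left}{z}\V{y}{.3,0}{right}{y}
  \draw (v1)--(z) (v3)--(z)--(v5) (v3)--(y)--(v5);}
\end{tabular}
\caption{The flips used in parts (a), (b), and (c) of Lemma~\ref{lem:local}.
Each arrow is a single flip.}
\label{fig:local}
\end{figure}

\begin{lemma}\label{lem:local}
Let $f=abcd$ be a face of a quadrangulation $Q$.
\begin{enumerate}
\item[\rm(a)] $Q[f,a]\sim Q^f[f',a']$.
\item[\rm(b)] If a face $g$ meets $f$ in exactly the edge $ab$, then
$Q[f,a]\sim Q[g,a]$.
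\item[\rm(c)] Suppose that two faces of $Q$ form a hexagon $123456$ with chord
$14$, and let $Y$ be obtained by replacing the chord with a vertex $z$ joined
to $1,3,5$. Then $Q\sim Y[z345,3]$.
\item[\rm(d)] $Q$ is equivalent to a split of $Q[f,a]$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Figure~\ref{fig:local}. Only the strip flips in (b) add edges between
existing vertices, so only there must we check for double edges.

(a) Let $t$ be the new vertex of $Q[f,a]$. Pillow the face $atcd$, with inner
face $a't'c'd'$. Now $t$ has neighbors $a,c,t'$, and a Y-flip replaces it by a
vertex $b'$ joined to $b,a',c'$. This leaves $t'$ joined only to $a'$ and $c'$,
and the result is $Q^f[f',a']$.

(b) In $Q^f$, the face $g$, the side face $abb'a'$, and the inner face $f'$
form an octagon $12345678$ with chords $14$ and $58$. Here $g=1234$ and
$f'=5678$, with $1=a$, $6=c'$, and $8=a'$. The vertices $3$ and $6$ are not
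adjacent, because the only neighbor of $c'$ outside $f'$ is $c$, which is not
on $g$.

Split $g$ by a vertex $t$ joined to $1$ and $3$. A strip flip in the octagon
$1t345678$ replaces $14$ and $58$ by $t7$ and $36$, neither of which was an
edge. The original octagon now contains the chord $36$ and a vertex joined to
$1,3,7$. By the mirror symmetry $i\mapsto 9-i$, if we instead split $f'$ at $8$
and make a strip flip, we get the chord $36$ and a vertex joined to $8,6,2$.
These two results differ by a Y-flip in the hexagon $123678$. Therefore
\[
Q[g,a]\;\sim\;Q^f[g,a]\;\sim\;Q^f[f',a']\;\sim\;Q[f,a],
\]
where the first step pillows $f$ and the last is (a).

(c) Make an H-flip. Then $x$ has neighbors $2,y,6$, and a Y-flip replaces it by
a vertex $z$ joined to $1,3,5$. This leaves $y$ joined only to $3$ and $5$,
splitting the face $z345$.

(d) Pillow $f$, and apply (c) to the hexagon $b'a'abcc'$ with chord $b'b$. The
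chord is replaced by a vertex $z$ joined to $b',a,c$ and a vertex $y$ joined to
$a,c$. The cycle $azcd$ now bounds a pillow with inner face $f'$. Removing this
pillow leaves just $y$ and $z$ inside $f$, each joined to $a$ and $c$. This is
a split of $Q[f,a]$.
\end{proof}

\begin{lemma}\label{lem:splits}
All splits of a quadrangulation $Q$ are equivalent.
\end{lemma}

\begin{proof}
For any face $f$, each split of $Q$ is equivalent to a split of $Q^f$. If the
split is in $f$ this is Lemma~\ref{lem:local}(a), and otherwise we just pillow
$f$. So we may pillow every face, and assume by Lemma~\ref{lem:pillow} that $Q$
is a mesh with more than one face.

In a mesh, adjacent faces meet in exactly one edge, and this edge has an end of
each color. Any two faces are linked by a chain of adjacent faces, so
Lemma~\ref{lem:local}(b) shows that all splits of a mesh that have the same
color are equivalent.

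To change color, take distinct faces $f$ and $g$, and a black corner $a$ of
$f$. By Lemma~\ref{lem:local}(a), the black split $Q[f,a]$ is equivalent to the
white split $Q^f[f',a']$. Since $Q^f$ is a mesh by Lemma~\ref{lem:pillow}, this
is equivalent to the white split of $g$ in $Q^f$. Removing the pillow from $f$
gives a white split of $Q$.
\end{proof}

We write $[Q]$ for the equivalence class of $Q$, and $\sigma(Q)$ for the class
that contains all its splits.

\section{Sliding}

If two faces form a hexagon $123456$ with chord $14$, a \emph{slide} replaces
this chord by $25$ or $36$, provided that the new chord is not already an edge.

\begin{lemma}\label{lem:pair}
A split exchanges the classes $[Q]$ and $\sigma(Q)$, and a slide preserves each
of them.
\end{lemma}

\begin{proof}
If $Q'$ is a split of $Q$, then $[Q']=\sigma(Q)$ by definition, and
$\sigma(Q')=[Q]$ by Lemma~\ref{lem:local}(d).

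For a slide, let $Y$ be obtained by replacing the chord with a vertex joined to
the three black corners of the hexagon. Then $Y$ is the same before and after
the slide. Whichever chord $Q$ has, we can label the hexagon so that this chord
is $14$ and $1$ is black. Lemma~\ref{lem:local}(c) gives $[Q]=\sigma(Y)$, so
slides preserve $[Q]$.

Now split the face $1234$ of $Q$ by a vertex $t$ joined to $1$ and $3$, and in
the hexagon $1t3456$ slide $14$ to $t5$. The result is $Y$. Since slides
preserve equivalence classes, $\sigma(Q)=[Y]$, which is again independent of
the chord.
\end{proof}

Fix a boundary vertex $r$. The \emph{fan} is the quadrangulation with no
interior vertices in which $r$ is adjacent to every vertex of the opposite
color.

\begin{lemma}\label{lem:fan}
Every quadrangulation can be turned into the fan by slides and reverse splits.
\end{lemma}

\begin{proof}
As long as no interior vertex has degree two, any two faces $1234$ and $4561$
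with a common edge $14$ form a hexagon. Indeed, the coloring rules out all
coincidences among their vertices except $2=6$ and $3=5$. Since the graph is
simple, these would make $1$ or $4$, respectively, an interior vertex of degree
two.

Suppose that there is an interior vertex $v$, and none of degree two. Take the
hexagon around an edge $14$ with $1=v$. The pairs $25$ and $36$ cannot both be
edges, as they would cross outside the hexagon. So some slide lowers the degree
of $v$. We repeat this until some interior vertex $t$ has degree two. Its faces
$atcb$ and $atcd$ have $b\ne d$, since otherwise they would form a sphere, and
so deleting $t$ reverses a split. In this way we remove all interior vertices.

Now, if some face misses $r$, then some face containing $r$ shares an edge $e$
with a face missing $r$. The hexagon around $e$ has a corner $u$ opposite to
$r$. Both ends of $e$ are on the boundary, so $e$ separates $r$ from $u$ in the
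disk, and $ru$ is not an edge. Sliding $e$ to $ru$ raises the degree of $r$. We
repeat this until every face contains $r$. Then $r$ is adjacent to every vertex
of the opposite color, and we have the fan.
\end{proof}

\section{Connectivity}\label{sec:conn}

\begin{theorem}\label{thm:main}
For any simply-connected domain, the flip graph of topological quad meshes has
exactly two components, one consisting of the even meshes and the other of the
odd meshes.
\end{theorem}

\begin{proof}
First let the domain be a disk, with fan $F$. By Lemmas~\ref{lem:pair}
and~\ref{lem:fan}, every quadrangulation $Q$ satisfies
\[
\{[Q],\sigma(Q)\}=\{[F],\sigma(F)\}.
\]
So $[F]$ and $\sigma(F)$ are the only equivalence classes. Flips preserve
parity and a split changes it, so one class consists of all even
quadrangulations and the other of all odd ones. By Lemma~\ref{lem:pillow}, each
class contains meshes, and these meshes form a single component of the flip
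graph.

On the sphere, we can move any two meshes by an isotopy so that they have a
common face. Deleting this face leaves two quadrangulations of one disk, and if
the parities agree these are equivalent. Putting the face back shows that the
two meshes are equivalent, so Lemma~\ref{lem:pillow} connects them in the flip
graph. Both parities occur, as we see by splitting a face of the cube and then
pillowing every face.
\end{proof}

\section{Conclusions}

We have derived the parity theorem from four short flip sequences, without
hexahedral meshes, shellings, or dual curves. The proof is constructive, but it
may carry a split a long way to cancel it against another. Bern, Eppstein, and
Erickson remark after their theorem that their method, combined with
linear-size hex meshing, needs only a linear number of flips. We have not
reproved that additional bound, and it would be interesting to obtain it by
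choosing the order of our slides and splits more carefully.

\end{document}
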